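\documentclass[a4paper,11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sh}{\mathbin{\|}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\ko}{\mathsf{o}}
\newcommand{\ks}{\mathsf{s}}
\newcommand{\kc}{\mathsf{c}}
\newcommand{\kt}{\mathsf{t}}
\newcommand{\ku}{\mathsf{u}}
\newcommand{\EXPSPACE}{\textup{\textsc{ExpSpace}}}

\begin{document}
\title{Identities of languages with shuffle and intersection}
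\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is decidable, and \EXPSPACE-complete, whether an identity between regular expressions with shuffle and intersection holds for all languages. The same identities hold over two letters as over arbitrary alphabets, and the star-free case is $\Pi_2^p$-complete. A constant for one named letter makes the problem undecidable.
\end{abstract}

\noindent\textbf{MSC 2020:} Primary 68Q45, 68Q85; Secondary 03B25, 68Q70.\\
\noindent\textbf{Keywords:} Valid identity problem, shuffle, Kleene lattice, trajectory, equational theory.

\section{Introduction}

An identity between regular expressions is \emph{valid} if it holds whenever its variables are replaced by languages. For union, concatenation and star, validity can be tested by reading the variables as distinct letters. This test is unsound for both basic forms of parallel composition: shuffle $\sh$, which interleaves two processes, and intersection, which synchronises them on every action. Distinct letters satisfy $x\sh y=xy+yx$ and $x\cap y=0$, yet neither identity is valid. Meyer~\cite{Meyer} drew attention to the decision problems that arise when the operators of process algebra are added to Kleene's.

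Each of the two operations has been treated on its own. The laws of shuffle were studied by Gischer~\cite{Gischer}, Tschantz~\cite{Tschantz}, and Bloom and \'Esik~\cite{BE-free}. Meyer and Rabinovich~\cite{MR} proved that the valid identity problem for regular expressions with shuffle is decidable. The laws of intersection were studied by Andr\'eka, Mikul\'as and N\'emeti~\cite{AMN} and by Brunet and Pous~\cite{BP}. Brunet~\cite{Brunet} proved that the problem for regular expressions with intersection and reversal is \EXPSPACE-complete. To our knowledge, decidability in the presence of both operations has remained open.

This article settles that question. We show that validity is \EXPSPACE-complete for regular expressions with shuffle, intersection and reversal (Theorem~\ref{t:main}). More generally, the expressions may contain any products in which a finite automaton schedules the two operands, allowing either of them or both to move at each step. These include the shuffles on regular trajectories of Mateescu, Rozenberg and Salomaa~\cite{MRS}. So one algorithm decides every identity among those operations.

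The two operations interact in the following way. In a word that matches an expression with shuffle alone, the variables occupy scattered but disjoint sets of positions. With intersection alone, they occupy overlapping but contiguous sets. With both, the sets are scattered and overlapping, and the order of their end points does not describe them. We therefore retain the sets themselves. The sets used by any one subexpression follow each other from left to right, which allows an automaton to read them and to compare them. The marking of starts and terminations in our encoding is familiar from the ST-semantics of van Glabbeek and Vaandrager~\cite{GV}. Partial order semantics was first applied to the valid identity problem with star in~\cite{MR}.

Section~\ref{s:prelim} fixes the syntax and semantics. In Section~\ref{s:frames} we replace words and valuations by frames, which are families of sets of positions. In Section~\ref{s:parses} we show that only the frames generated by parses of the left-hand side of an inequality need to be tested. Section~\ref{s:automata} turns this test into an inclusion between finite automata and proves the main theorem.

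The next two sections concern the size of counterexamples. In Section~\ref{s:binary} we show that finite languages over two letters refute every invalid identity with shuffle and intersection (Theorem~\ref{t:binary}). An arbitrary binary code is not enough here, because a shuffle can break code words apart; we use code words that alternate at different frequencies. In Section~\ref{s:starfree} a linear-algebraic argument yields frames of quadratic size for star-free identities, and hence $\Pi_2^p$-completeness (Theorem~\ref{t:starfree}).

Section~\ref{s:variants} treats two variants. The decision procedure extends to infinite words and fair shuffle. By contrast, intersection together with a constant for one named letter leads to undecidability (Theorem~\ref{t:letter}).

\section{Preliminaries}
\label{s:prelim}

We collect notation for words and define the operations and expressions under consideration.

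\paragraph{Words.}
An alphabet is an arbitrary set. Words are finite until Section~\ref{s:variants}. We write $\varepsilon$ for the empty word, and $\rev w$ and $\rev K$ for the reversals of a word $w$ and a language $K$. If $U$ is a set of positions of $w$, then $w|_U$ is the subsequence of $w$ at these positions.

For subsets $U,V$ of a linear order, $U<V$ means that $i<j$ for all $i\in U$ and $j\in V$. In particular, this holds if one of the sets is empty.

\paragraph{Products along trajectories.}
A \emph{trajectory} is a word over $\{\tL,\tR,\tB\}$. The trajectory $\tr(U,V)$ of two finite subsets of a linear order is obtained by listing $U\cup V$ in increasing order and writing $\tL$, $\tR$ or $\tB$ for an element of $U\setminus V$, $V\setminus U$ or $U\cap V$, respectively.

For a set $T$ of trajectories and languages $K,L$, the \emph{product} $K\otimes_TL$ consists of the words $w$ whose set of positions can be written as $U\cup V$ with
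\[
w|_U\in K,\qquad w|_V\in L,\qquad \tr(U,V)\in T.
\]
Concatenation, shuffle and intersection are the products for
\[
T=\tL^*\tR^*,\qquad T=\{\tL,\tR\}^*,\qquad T=\tB^*.
\]
Insertion is given by $\tL^*\tR^*\tL^*$ and infiltration by $\{\tL,\tR,\tB\}^*$. The products with $T\subseteq\{\tL,\tR\}^*$ are the shuffles on trajectories of~\cite{MRS}.

\paragraph{Terms.}
\emph{Terms} over a finite set $X$ of variables are given by
\[
e::= x\mid 0\mid 1\mid \bullet\mid e+e\mid e\otimes_Te\mid e^*\mid \rev e,
\]
where $x\in X$ and $T$ is presented by a nondeterministic finite automaton. The size of a term includes the sizes of these automata. A term is \emph{plain} if it does not contain $\bullet$ and its only products are concatenation, shuffle and intersection. Concatenation binds more tightly than the other binary operations.

A \emph{valuation} over an alphabet $A$ assigns a language $\sigma(x)\subseteq A^*$ to each variable. It extends to terms in the evident way, with $+$ denoting union and
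\[
\sigma(0)=\emptyset,\qquad \sigma(1)=\{\varepsilon\},\qquad \sigma(\bullet)=A.
\]
Thus $\bullet^*$ denotes the full language.

A \emph{literal} is a term $x$ or $\rev x$; we identify $\rev{\rev x}$ with $x$. Reversal fixes the constants, commutes with union and star, and satisfies $\rev{K\otimes_TL}=\rev K\otimes_{\rev T}\rev L$. We therefore assume that it occurs only in literals. This normalisation takes polynomial time. It keeps plain terms plain, since $\rev{KL}=\rev L\,\rev K$.

\paragraph{Validity.}
An inequality $e\le f$ is \emph{valid} if $\sigma(e)\subseteq\sigma(f)$ for all alphabets and all valuations $\sigma$. The identity $e=f$ is valid if $e\le f$ and $f\le e$ are. As $e\le f$ is equivalent to $e+f=f$, the two decision problems are interreducible. We work with inequalities.

\section{Frames}
\label{s:frames}

None of our operations inspects the names of letters. In this section we use this fact to describe validity in terms of positions alone.

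\begin{definition}
A \emph{frame} $H$ on a finite linear order $D$ assigns a family $H(\alpha)$ of subsets of $D$ to each literal $\alpha$, in such a way that $H(x)$ and $H(\rev x)$ contain the same sets of size at most one. It extends to terms by
\begin{align*}
H(0)&=\emptyset,\qquad H(1)=\{\emptyset\},\qquad H(\bullet)=\{\{i\}\mid i\in D\},\\
H(e+f)&=H(e)\cup H(f),\\
H(e\otimes_Tf)&=\{U\cup V\mid U\in H(e),\ V\in H(f),\ \tr(U,V)\in T\},\\
H(e^*)&=\{U_1\cup\dots\cup U_k\mid k\ge0,\ \emptyset\ne U_i\in H(e),\ U_1<\dots<U_k\}.
\end{align*}
We write $H\models e$ if $D\in H(e)$. The frame \emph{refutes} $e\le f$ if $H\models e$ and $H\not\models f$.
\end{definition}

For concatenation, shuffle and intersection, the condition $\tr(U,V)\in T$ says that $U<V$, that $U\cap V=\emptyset$ and that $U=V$, respectively. All clauses are monotone in the families $H(\alpha)$.

\begin{lemma}
\label{l:frames}
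For a word $w$ and a valuation $\sigma$, let $H_{w,\sigma}(\alpha)=\{U\mid w|_U\in\sigma(\alpha)\}$.
\begin{enumerate}
\item This defines a frame on the positions of $w$, and $H_{w,\sigma}(e)=\{U\mid w|_U\in\sigma(e)\}$ for every term $e$.
\item Every frame on $D=\{1,\dots,n\}$ equals $H_{w,\sigma}$ for the word $w=1\,2\cdots n$ and a valuation $\sigma$ by finite sets of words over $D$ without repeated letters.
\end{enumerate}
\end{lemma}
\begin{proof}
Words of length at most one are palindromes, so $H_{w,\sigma}$ is a frame. The equation in (1) follows by induction on $e$, since the sets of positions of $w|_U$ correspond to the subsets of $U$, and this correspondence preserves order and trajectories.

For (2), given $H$, put
\[
\sigma(x)=\{w|_U\mid U\in H(x)\}\cup\{\rev{w|_V}\mid V\in H(\rev x)\}.
\]
An equation $w|_U=\rev{w|_V}$ forces $U=V$ and $|U|\le1$. By the condition on frames, $w|_U\in\sigma(x)$ therefore holds exactly when $U\in H(x)$. The argument for $\rev x$ is symmetric.
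\end{proof}

The two parts of the lemma give the following criterion.

\begin{proposition}
\label{p:frames}
An inequality is valid if and only if no frame refutes it.
\end{proposition}

\begin{remark}
The inequality
\[
(x\sh y)\cap(u\sh v)\ \le\ \big((x\cap u)\sh(y\cap v)\big)+\big((x\cap v)\sh(y\cap u)\big)
\]
holds whenever the variables denote sets of letters. It is refuted by the frame on $\{1,2,3,4\}$ in which $x,y,u,v$ receive the single sets $\{1,2\}$, $\{3,4\}$, $\{1,3\}$, $\{2,4\}$ and the reversed literals receive no sets.
\end{remark}

\section{Parses}
\label{s:parses}

A frame may contain arbitrarily many overlapping sets. We now show that the sets needed to satisfy a fixed term can be arranged in boundedly many left-to-right sequences, one for each node of its syntax tree. We identify such a node with the subterm occurrence below it.

The empty word is handled separately. By induction on $e$, whether $\varepsilon\in\sigma(e)$ depends only on the set $N=\{x\mid\varepsilon\in\sigma(x)\}$, and it can be computed from $N$ in polynomial time. If it holds, we call $e$ \emph{$N$-nullable}. For a frame $H$ let $N_H=\{x\mid\emptyset\in H(x)\}$. By Lemma~\ref{l:frames}, $\emptyset\in H(e)$ if and only if $e$ is $N_H$-nullable.

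\begin{definition}
A \emph{chain} in a linear order $D$ is a family $C$ of nonempty subsets $U_1<\dots<U_k$ of $D$, where $k\ge0$. Its members are its \emph{blocks} and their union is its \emph{support} $\supp C$.
\end{definition}

\begin{definition}
\label{d:parse}
Let $N\subseteq X$. An \emph{$N$-parse} $C$ of a term $e$ on $D$ assigns a chain $C_p$ in $D$ to each node $p$ of $e$, subject to the conditions below. We write $C_p^\circ$ for $C_p\cup\{\emptyset\}$ if $p$ is $N$-nullable, and for $C_p$ otherwise.
\begin{enumerate}
\item If $p$ is the root, then $D\in C_p^\circ$.
\item If $p$ is $0$ or $1$, then $C_p=\emptyset$. If $p$ is $\bullet$, then all blocks of $C_p$ are singletons.
\item If $p=q+r$, then $C_p\subseteq C_q\cup C_r$.
\item If $p=q\otimes_Tr$, then $\supp C_p=\supp C_q\cup\supp C_r$. Moreover, for each $U\in C_p$, the sets $V=U\cap\supp C_q$ and $W=U\cap\supp C_r$ satisfy
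\[
V\in C_q^\circ,\qquad W\in C_r^\circ,\qquad \tr(V,W)\in T.
\]
\item If $p=q^*$, then $\supp C_q=\supp C_p$, and each block of $C_q$ lies in a block of $C_p$.
\end{enumerate}
The parse \emph{fits} a frame $H$ on $D$ if $N=N_H$ and $C_p\subseteq H(\alpha)$ for every leaf $p$ labelled by a literal $\alpha$.
\end{definition}

\begin{lemma}
\label{l:parse}
We have $H\models e$ if and only if some parse of $e$ fits $H$. If $e$ is star-free, this parse can be chosen with at most one block at each node.
\end{lemma}
\begin{proof}
Suppose $C$ fits $H$. Then $C_p^\circ\subseteq H(p)$ for every node $p$. For the empty set this follows from $N=N_H$. For the blocks it follows by induction from the leaves, using conditions (2)--(5). Condition (1) now gives $H\models e$.

Conversely, let $H\models e$. We choose chains $C_p\subseteq H(p)$ from the root downwards, beginning with $\{D\}\setminus\{\emptyset\}$. Suppose $C_p$ has been chosen.
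\begin{itemize}
\item If $p=q+r$, let $C_q=C_p\cap H(q)$ and $C_r=C_p\setminus C_q$.
\item If $p=q\otimes_Tr$, write each $U\in C_p$ as $V_U\cup W_U$ with $V_U\in H(q)$, $W_U\in H(r)$ and $\tr(V_U,W_U)\in T$. Let $C_q$ consist of the nonempty $V_U$ and $C_r$ of the nonempty $W_U$. These are chains because $C_p$ is one. We have $U\cap\supp C_q=V_U$, and $q$ is $N_H$-nullable if some $V_U$ is empty. The same holds for $r$ and $W_U$.
\item If $p=q^*$, write each $U\in C_p$ as a union of nonempty sets $U_1<\dots<U_k$ from $H(q)$. All these sets together form a chain, which we take as $C_q$.
\end{itemize}
Condition (2) and the inclusions at the literals follow from $C_p\subseteq H(p)$. Only the last case can increase the number of blocks.
\end{proof}

\begin{definition}
The frame $H_C$ \emph{generated} by an $N$-parse $C$ is defined as follows. For a literal $\alpha$, the family $H_C(\alpha)$ consists of
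\begin{itemize}
\item all blocks at leaves labelled $\alpha$,
\item all singleton blocks at leaves labelled $\rev\alpha$,
\item the empty set, if the variable of $\alpha$ lies in $N$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{p:generated}
The inequality $e\le f$ is valid if and only if $H_C\models f$ for every parse $C$ of $e$. More precisely, if a frame on $D$ refutes it, then so does $H_C$ for a parse $C$ of $e$ on $D$. If $e$ is star-free, $C$ can be chosen with at most one block at each node.
\end{proposition}
\begin{proof}
Every parse $C$ of $e$ fits $H_C$, so $H_C\models e$ by Lemma~\ref{l:parse}. Validity thus implies $H_C\models f$.

Suppose $H$ refutes $e\le f$. Lemma~\ref{l:parse} provides a parse $C$ of $e$ that fits $H$. Then $H_C(\alpha)\subseteq H(\alpha)$ for all literals $\alpha$, and hence $H_C\not\models f$ by monotonicity. Proposition~\ref{p:frames} completes the proof.
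\end{proof}

\section{Automata for parses}
\label{s:automata}

In this section we encode parses as words, check their conditions by small automata and derive the main theorem.

\begin{definition}
The \emph{track} of a chain $C$ in $\{1,\dots,d\}$ is the word of length $d$ over $\Gamma=\{\ko,\ku,\ks,\kc,\kt\}$ whose $i$th letter is
\begin{itemize}
\item $\ko$ if $i\notin\supp C$,
\item $\ku$ if $\{i\}$ is a block,
\item $\ks$, $\kt$ or $\kc$ if $i$ is the least, the greatest or another element of a larger block, respectively.
\end{itemize}
A parse is encoded by the word over a power of $\Gamma$ that has one track for each node.
\end{definition}

A chain is determined by its track. The tracks are exactly the words in
\[
\big(\ko+\ku+\ks(\ko+\kc)^*\kt\big)^*,
\]
a language recognised with two states. In the next two lemmas the inputs are tuples of tracks of equal positive length. Automata are nondeterministic, and the transitions of all automata constructed can be tested in polynomial time.

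\begin{lemma}
\label{l:matching}
For $0\le k\le m$, an automaton with $k+1$ states recognises the tuples of chains $(C,C_1,\dots,C_m)$ in which every block of $C$ is a block of one of $C_1,\dots,C_k$ or a singleton block of one of $C_{k+1},\dots,C_m$.
\end{lemma}
\begin{proof}
No block of a chain has an element between the end points of another block. Hence a block $U$ of $C$ belongs to $C_j$ if and only if the tracks of $C$ and $C_j$ agree at all positions from $\min U$ to $\max U$.

The automaton has states $0,\dots,k$, of which $0$ is initial and final. In state $0$ it may read $\ko$ on $C$, or $\ku$ on both $C$ and some $C_j$, without changing state. It may also read $\ks$ on both $C$ and some $C_j$ with $j\le k$, and move to state $j$. In state $j\ge 1$ it requires equal letters on $C$ and $C_j$, and it returns to $0$ when that letter is $\kt$.
\end{proof}

\begin{lemma}
\label{l:local}
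Fix $N$ and a term of size $n$. At each node, each condition of Definition~\ref{d:parse} is recognised by an automaton with $O(n)$ states.
\end{lemma}
\begin{proof}
Condition (1) says that the track of the root lies in $\ku+\ks\kc^*\kt$. Condition (2) restricts the letters of one track. Condition (3) is an instance of Lemma~\ref{l:matching}.

Condition (5) can be checked letter by letter. The tracks of $p$ and $q$ must have $\ko$ at the same positions, and a block of $C_q$ must start wherever a block of $C_p$ starts. This suffices because both chains cut their common support into consecutive segments.

For condition (4), the equation between supports is again checked letter by letter. Assume it holds, and let $U\in C_p$. All positions of $\supp C_q$ from $\min U$ to $\max U$ then lie in $U$. So $V=U\cap\supp C_q$ is a block of $C_q$ if and only if the corresponding factor of the track of $q$ lies in
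\begin{equation}
\label{e:one-block}
\ko^*\big(\ku+\ks(\ko+\kc)^*\kt\big)\ko^*,
\end{equation}
and $V$ is empty if and only if this factor lies in $\ko^*$. Three states thus suffice to test $V\in C_q^\circ$, and likewise $W\in C_r^\circ$. At each position of $U$, the tracks of $q$ and $r$ determine the next letter of $\tr(V,W)$, which is passed to the automaton for $T$. The three tests are started at $\min U$ and must all accept after $\max U$. If the automaton for $T$ has $t$ states, this takes at most $9t+1$ states.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{t:main}
The validity of an inequality $e\le f$ of size $n$ is decidable in space $2^{O(n\log n)}$. The valid identity problem is \EXPSPACE-complete, both for arbitrary terms and for plain terms.
\end{theorem}
\begin{proof}
Let $X$ be the set of variables in $e$ and $f$, and fix $N\subseteq X$. Let $\mathcal A_N$ be the product of the automata that check the format of each track and the conditions of Definition~\ref{d:parse} for $e$. It accepts exactly the encodings of $N$-parses of $e$ on nonempty domains.

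Let $\mathcal B_N$ read the same alphabet. At every position it guesses one further letter of $\Gamma$ for each node of $f$, and it checks in the same way that the guessed tracks encode an $N$-parse $C'$ of $f$. In addition, for each leaf $p$ of $f$ labelled by a literal $\alpha$, it runs the automaton of Lemma~\ref{l:matching} on $C'_p$. Here $C_1,\dots,C_k$ are the input chains at the leaves of $e$ labelled $\alpha$, and $C_{k+1},\dots,C_m$ are those at the leaves labelled $\rev\alpha$.

If the input encodes an $N$-parse $C$ of $e$, the additional checks say precisely that $C'$ fits $H_C$. By Lemma~\ref{l:parse}, $\mathcal B_N$ accepts this input if and only if $H_C\models f$. On the empty domain, an $N$-parse $C$ of $e$ exists if and only if $e$ is $N$-nullable, and then $H_C\models f$ if and only if $f$ is $N$-nullable. By Proposition~\ref{p:generated}, $e\le f$ is therefore valid if and only if, for every $N\subseteq X$,
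\begin{enumerate}
\item $f$ is $N$-nullable whenever $e$ is, and
\item $\mathcal B_N$ accepts every word accepted by $\mathcal A_N$.
\end{enumerate}

Both automata are built from $O(n)$ components with $O(n)$ states each, and their alphabet has at most $5^n$ letters. They can thus be constructed in time $2^{O(n\log n)}$. Inclusion between nondeterministic finite automata is decidable in polynomial space, which gives the upper bound.

For the lower bound, validity of identities is already \EXPSPACE-hard for terms built from $0$, $1$, union, concatenation, star, intersection and reversal~\cite{Brunet}. These terms are plain.
\end{proof}

\section{Two letters}
\label{s:binary}

Lemma~\ref{l:frames} uses a different letter at every position. Here we show that two letters suffice for plain terms. The first step is a code whose words can be located even when they occur as scattered subsequences.

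Fix $n$ and let $D=\{1,\dots,n\}$. Define a morphism $h\colon D^*\to\{a,b\}^*$ by letting $h(i)$ consist of $5^{n-i}$ runs of length $25^i$ each, alternately of $a$ and of $b$, beginning with $a$. The number of runs is odd, so $h(i)$ is a palindrome. Its length is $L_i=5^{n+i}$. Let $w=1\,2\cdots n$, let $E$ be the set of positions of $h(w)$, and let $B_i\subseteq E$ be the set of positions of the factor $h(i)$.

\begin{lemma}
\label{l:majority}
If $U\subseteq E$ and $h(w)|_U=h(i)$, then $|U\cap B_i|>L_i/2$.
\end{lemma}
\begin{proof}
There are only $\sum_{j<i}L_j<L_i/4$ positions before $B_i$. The part of $h(w)$ after $B_i$ has at most $\sum_{j>i}5^{n-j}<5^{n-i}/4$ runs, and so has each of its subsequences. The positions of $U$ after $B_i$ spell a suffix of $h(i)$, whose runs have length at most $25^i$. Hence there are fewer than $25^i\cdot5^{n-i}/4=L_i/4$ such positions. The claim follows from $|U|=L_i$.
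\end{proof}

\begin{definition}
A set $U\subseteq E$ \emph{represents} $S\subseteq D$ if $|U|=\sum_{i\in S}L_i$ and $|U\cap B_i|>L_i/2$ for all $i\in S$.
\end{definition}

\begin{lemma}
\label{l:represents}
Let $U$ represent $S$ and let $U'$ represent $S'$.
\begin{enumerate}
\item If $U=U'$, then $S=S'$. Also, $U$ is empty if and only if $S$ is.
\item If $U\cap U'=\emptyset$, then $S\cap S'=\emptyset$ and $U\cup U'$ represents $S\cup S'$.
\item If $U<U'$, then $S<S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Different sets of powers of $5$ have different sums, which gives (1). Two disjoint sets cannot both contain more than half of $B_i$, which gives (2). For (3), let $i\in S$ and $j\in S'$. As $U$ meets $B_i$ and $U'$ meets $B_j$, we have $i\le j$. By (2), $i\ne j$.
\end{proof}

\begin{theorem}
\label{t:binary}
An inequality between plain terms is valid if and only if it holds for all valuations by finite languages over $\{a,b\}$.
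\end{theorem}
\begin{proof}
Suppose $e\le f$ is not valid. Take a frame $H=H_{w,\sigma}$ on $D=\{1,\dots,n\}$ that refutes it, with $w$ and $\sigma$ as in Lemma~\ref{l:frames}(2). Put $\tau(x)=h(\sigma(x))$. Since all $h(i)$ are palindromes, $\tau(\alpha)=h(\sigma(\alpha))$ for every literal $\alpha$. A morphism sends an interleaving of two words to an interleaving of their images. By induction, therefore, $h(\sigma(g))\subseteq\tau(g)$ for every plain term $g$. In particular, $h(w)\in\tau(e)$.

Let $G=H_{h(w),\tau}$. We claim that, for every plain term $g$, each $U\in G(g)$ represents a member of $H(g)$.

Let $g$ be a literal. Then $h(w)|_U=h(i_1\cdots i_k)$ for a word $i_1\cdots i_k\in\sigma(g)$ without repeated letters. Split $U$ into sets $U_1<\dots<U_k$ such that $U_j$ spells $h(i_j)$. By Lemma~\ref{l:majority}, $U_j$ represents $\{i_j\}$. By Lemma~\ref{l:represents}, we have $i_1<\dots<i_k$, and $U$ represents $S=\{i_1,\dots,i_k\}$. Thus $w|_S\in\sigma(g)$, that is, $S\in H(g)$.

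The cases of $0$, $1$ and union are immediate. The case of intersection follows from Lemma~\ref{l:represents}(1), that of shuffle from (2), and those of concatenation and star from all three parts together. This proves the claim.

The set $E$ represents $D$ and no other set. Since $D\notin H(f)$, we conclude that $E\notin G(f)$, that is, $h(w)\notin\tau(f)$.
\end{proof}

\begin{remark}
One letter does not suffice, as $xy=yx$ shows. The restriction to plain terms cannot be dropped either. By the pigeonhole principle,
\[
(x\cap\bullet)(y\cap\bullet)(z\cap\bullet)\ \le\ \bullet^*\big((x\cap y)+(x\cap z)+(y\cap z)\big)\bullet^*
\]
holds over two letters, but it fails over three.
\end{remark}

\section{Star-free terms}
\label{s:starfree}

A parse of a star-free term needs only a few blocks, but these may overlap in exponentially many patterns. We show that plain terms can detect little of this structure.

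\begin{lemma}
\label{l:small}
Let $H$ be a frame in which the families $H(\alpha)$ contain $m$ nonempty sets in total. If $H$ refutes an inequality between plain terms, then so does a frame with at most $m(m+5)/2$ positions.
\end{lemma}
\begin{proof}
Let $D$ be the domain of $H$ and $U_1,\dots,U_m$ the sets in question. For $i\in D$ let $v_i\in\mathbb Q^m$ have $j$th coordinate $1$ if $i\in U_j$, and $0$ otherwise. Form $D'\subseteq D$ from
\begin{itemize}
\item at most $m$ positions whose vectors span the same space as all the $v_i$,
\item one element of each nonempty intersection $U_j\cap U_k$ with $j<k$,
\item the least and the greatest element of each $U_j$.
\end{itemize}
Then $|D'|\le m(m+5)/2$. Write $V'=V\cap D'$ and put $H'(\alpha)=\{V'\mid V\in H(\alpha)\}$. This is a frame on $D'$, because $|U_j'|\le1$ holds exactly when $|U_j|\le 1$, and then $U_j'=U_j$.

Let $\mathcal U$ be the family of all unions of pairwise disjoint sets among $U_1,\dots,U_m$, including the empty union. For $V,W\in\mathcal U$ we have
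\begin{equation}
\label{e:reflect}
\begin{aligned}
V'=W'&\iff V=W,\\
V'\cap W'=\emptyset&\iff V\cap W=\emptyset,\\
V'<W'&\iff V<W.
\end{aligned}
\end{equation}
Indeed, the difference of the indicator functions of $V$ and $W$ at $i$ is a fixed linear function of $v_i$. If it vanishes on $D'$, it vanishes on $D$. This proves the first equivalence. If $V$ meets $W$, then some $U_j\subseteq V$ meets some $U_k\subseteq W$, and these two sets meet in $D'$. This proves the second. The third holds because $D'$ contains the end points of every nonempty member of $\mathcal U$.

By induction on a plain term $g$, using \eqref{e:reflect}, we obtain
\[
H(g)\subseteq\mathcal U\qquad\text{and}\qquad H'(g)=\{V'\mid V\in H(g)\}.
\]
Now let $H$ refute $e\le f$. Then $D\in\mathcal U$ and $H'\models e$. If $H'\models f$, then $V'=D'$ for some $V\in H(f)$. This gives $V=D$ by \eqref{e:reflect}, a contradiction.
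\end{proof}

\begin{theorem}
\label{t:starfree}
Validity of $e\le f$ is $\Pi_2^p$-complete for plain terms $e,f$ with $e$ star-free. The same holds for the valid identity problem for star-free plain terms.
\end{theorem}
\begin{proof}
Let $e$ have $m$ leaves. If $e\le f$ is not valid, Proposition~\ref{p:generated} gives a refuting frame with at most $m$ nonempty sets. We apply Lemma~\ref{l:small} and then Proposition~\ref{p:generated} once more. It follows that $e\le f$ is valid if and only if, for every parse $C$ of $e$ on at most $m(m+5)/2$ positions, there is a parse of $f$ that fits $H_C$. These parses have polynomial size and can be verified in polynomial time. So both problems are in $\Pi_2^p$.

For hardness we use the $\Pi_2^p$-complete problem of deciding the truth of a formula
\[
\forall p_1\dots p_k\,\exists p_{k+1}\dots p_n\ K_1\wedge\dots\wedge K_s,
\]
where each $K_j$ is a disjunction of propositional literals~\cite{Stockmeyer}. Take variables $x_i,y_i$ and write $z_i=x_i+y_i$. For $\lambda=p_i$ or $\lambda=\neg p_i$, let $g_\lambda$ be the concatenation $z_1\cdots z_n$ with $z_i$ replaced by $x_i$ or $y_i$, respectively. Put
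\[
e=z_1\cdots z_k\,x_{k+1}y_{k+1}\cdots x_ny_n,\qquad
f=\Big(\bigcap_{j=1}^s\sum_{\lambda\in K_j}g_\lambda\Big)\sh(z_{k+1}\cdots z_n).
\]
We identify truth assignments with choices $c_i\in\{x_i,y_i\}$, where $x_i$ stands for true.

Suppose the formula is true. Extend any choice $c_1,\dots,c_k$ to a satisfying assignment $c_1,\dots,c_n$, and let $d_i$ be the member of $\{x_i,y_i\}$ other than $c_i$. The inequalities
\[
c_1\cdots c_k\,x_{k+1}y_{k+1}\cdots x_ny_n\ \le\ (c_1\cdots c_n)\sh(d_{k+1}\cdots d_n)\ \le\ f
\]
are valid. Summing over the choices gives $e\le f$.

Conversely, suppose $e\le f$ is valid, and read the variables as distinct letters. For any choice $c_1,\dots,c_k$, the word $c_1\cdots c_kx_{k+1}y_{k+1}\cdots x_ny_n$ has a subsequence in the left operand of the shuffle in $f$. That subsequence is a satisfying assignment extending the choice.
\end{proof}

For star-free expressions with shuffle whose symbols are fixed letters, the same complexity of equivalence was established by Mayer and Stockmeyer~\cite{MS}.

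\section{Variants of the identity problem}
\label{s:variants}

We finish with an extension that preserves decidability and one that destroys it.

\paragraph{Infinite words.}
Equational properties of shuffle on finite and infinite words were studied by Bloom and \'Esik~\cite{BE-binoids}. Let languages now consist of words of length at most $\omega$, and drop reversal. A set $T$ of trajectories is given by a finite automaton for its finite words and a B\"uchi automaton for its infinite words. The definition of $\otimes_T$ is unchanged. Taking all finite and infinite words over $\{\tL,\tR\}$ gives fair shuffle.

The language $K^*$ consists of the finite concatenations of words of $K$ in which only the last factor may be infinite. We add the operation $K^\omega$, which forms the infinite concatenations of nonempty finite words of $K$.

\begin{proposition}
Validity of inequalities over finite and infinite words is decidable in exponential space.
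\end{proposition}
\begin{proof}
Allow the domain $D=\{1,2,\dots\}$, infinite subsets of $D$, and chains with infinitely many blocks. Let $H(e^\omega)$ consist of the unions of infinite chains contained in $H(e)$. Impose condition (5) of Definition~\ref{d:parse} for both $p=q^*$ and $p=q^\omega$. Require in addition that each block of $C_p$ contain finitely many blocks of $C_q$ in the first case, and infinitely many in the second. The proofs of Propositions~\ref{p:frames} and~\ref{p:generated} then carry over, with possibly infinite languages in Lemma~\ref{l:frames}(2) and with $q^\omega$ treated like $q^*$.

On finite domains, $q^\omega$ behaves like $0$ and the automata of Theorem~\ref{t:main} apply. On the infinite domain, a chain has at most one infinite block, which is then its last. In a track it appears as an $\ks$ followed only by letters $\ko$ and $\kc$, with infinitely many $\kc$. We modify the components of $\mathcal A_N$ and $\mathcal B_N$ as follows.
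\begin{itemize}
\item The track of the root must be $\ks\kc^\omega$.
\item All states of the automaton in Lemma~\ref{l:matching} are accepting.
\item At a product, the automaton guesses at the start of each block whether that block is infinite. If so, it uses the B\"uchi automaton for $T$. In place of \eqref{e:one-block}, it requires the remainder of each operand's track to encode exactly one block, finite or infinite; no block is also allowed if the operand is nullable.
\item If $p=q^*$ and $C_p$ has an infinite block, then $C_q$ must have one too.
\item If $p=q^\omega$, then $C_p$ must have no finite block and $C_q$ no infinite block.
\end{itemize}
Each component is a B\"uchi automaton with $O(n)$ states, so the products still have $2^{O(n\log n)}$ states. Inclusion between B\"uchi automata is decidable in polynomial space~\cite{SVW}.
\end{proof}

\paragraph{A named letter.}
We return to finite words. Theorem~\ref{t:main} allows the constant $\bullet$, which stands for any letter. Consider instead a constant $a$ that denotes $\{a\}$ for one fixed letter. Validity now refers to all alphabets containing $a$.

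We use the unsolvability of Hilbert's tenth problem~\cite{Matiyasevich}: the set of polynomial equations with no solution in positive integers is not recursively enumerable. The use of least common multiples to define multiplication is classical; see~\cite{Robinson}.

\begin{theorem}
\label{t:letter}
The valid inequalities between terms built from variables, the constant $a$, union, concatenation, star and intersection are not recursively enumerable.
\end{theorem}
\begin{proof}
A polynomial equation can be converted into a finite system of equations of the forms
\[
n_i=1,\qquad n_k=n_i+n_j,\qquad n_k=n_i(n_i+1),
\]
preserving solvability in positive integers. To do so, arrange that both sides have positive coefficients, introduce an unknown for each subexpression, and use that $z=uv$ is equivalent to
\[
(u+v)(u+v+1)=u(u+1)+v(v+1)+z+z.
\]

Given such a system, take a variable $x_i$ for each unknown $n_i$, and put $c_i=x_ix_i^*\cap(x_ia)^*$. We list \emph{required} and \emph{forbidden} terms:
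\[
\begin{array}{l|l|l}
&\text{required}&\text{forbidden}\\\hline
\text{each unknown }n_i&x_i\cap aa^*&x_i\cap x_iaa^*\\
n_i=1&x_i\cap a&\\
n_k=n_i+n_j&x_k\cap x_ix_j&\\
n_k=n_i(n_i+1)&x_k\cap c_i&x_k\cap c_iaa^*
\end{array}
\]
Call a valuation by subsets of $a^*$ \emph{admissible} if it makes all required terms nonempty and all forbidden terms empty.

The first row says that $x_i$ denotes a singleton $\{a^{n_i}\}$ with $n_i\ge1$. The term $c_i$ then denotes the words whose lengths are positive common multiples of $n_i$ and $n_i+1$. The last row says that $n_k$ is the least of these lengths, namely $n_i(n_i+1)$. The two other rows express their equations directly. So an admissible valuation exists if and only if the system is solvable.

Let $g$ be the concatenation of the required terms and $g'$ the sum of the forbidden terms. We show that
\begin{equation}
\label{e:hilbert}
a^*\cap g\ \le\ g'a^*
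\end{equation}
is invalid exactly when an admissible valuation exists. An admissible valuation makes the left-hand side nonempty and the right-hand side empty.

Conversely, suppose that under $\sigma$ the word $a^M$ lies in the left-hand side of \eqref{e:hilbert} but not in the right-hand side. Let $F=\{a^0,\dots,a^M\}$ and $\tau(x_i)=\sigma(x_i)\cap F$. Since $F$ is closed under factors, induction gives $\tau(e)\cap F=\sigma(e)\cap F$ for all terms $e$ of the present signature. Hence $a^M\in\tau(g)$, and all required terms are nonempty under $\tau$. Every forbidden term is an intersection with a variable, so $\tau(g')\subseteq F$. A word in $\tau(g')$ would thus give $a^M\in\tau(g'a^*)$, which is false. Therefore $\tau$ is admissible.

Consequently, \eqref{e:hilbert} is valid if and only if the original equation has no solution in positive integers.
\end{proof}

In particular, once intersection and a named letter are both present, no effective proof system derives exactly the valid identities.

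\begin{thebibliography}{99}

\bibitem{AMN}
H.~Andr\'eka, S.~Mikul\'as and I.~N\'emeti.
The equational theory of Kleene lattices.
\emph{Theoretical Computer Science} 412 (2011), 7099--7108.

\bibitem{BE-free}
S.~L.~Bloom and Z.~\'Esik.
Free shuffle algebras in language varieties.
\emph{Theoretical Computer Science} 163 (1996), 55--98.

\bibitem{BE-binoids}
S.~L.~Bloom and Z.~\'Esik.
Shuffle binoids.
\emph{RAIRO Theoretical Informatics and Applications} 32 (1998), 175--198.

\bibitem{Brunet}
P.~Brunet.
Reversible Kleene lattices.
In \emph{MFCS 2017}, LIPIcs 83, 2017.

\bibitem{BP}
P.~Brunet and D.~Pous.
Petri automata.
\emph{Logical Methods in Computer Science} 13 (2017). arXiv:1702.01804.

\bibitem{Gischer}
J.~L.~Gischer.
The equational theory of pomsets.
\emph{Theoretical Computer Science} 61 (1988), 199--224.

\bibitem{GV}
R.~J.~van Glabbeek and F.~W.~Vaandrager.
Petri net models for algebraic theories of concurrency.
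In \emph{PARLE 1987}, LNCS 259, Springer, 1987.

\bibitem{MRS}
A.~Mateescu, G.~Rozenberg and A.~Salomaa.
Shuffle on trajectories: syntactic constraints.
\emph{Theoretical Computer Science} 197 (1998), 1--56.

\bibitem{Matiyasevich}
Yu.~V.~Matiyasevich.
\emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{MS}
A.~J.~Mayer and L.~J.~Stockmeyer.
The complexity of word problems -- this time with interleaving.
\emph{Information and Computation} 115 (1994), 293--311.

\bibitem{Meyer}
A.~R.~Meyer.
Concurrent process equivalences: some decision problems.
In \emph{STACS 95}, LNCS 900, Springer, 1995.

\bibitem{MR}
A.~R.~Meyer and A.~Rabinovich.
Valid identity problem for shuffle regular expressions.
\emph{Journal of Automata, Languages and Combinatorics} 7 (2002), 109--125.

\bibitem{Robinson}
J.~Robinson.
Definability and decision problems in arithmetic.
\emph{Journal of Symbolic Logic} 14 (1949), 98--114.

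\bibitem{SVW}
A.~P.~Sistla, M.~Y.~Vardi and P.~Wolper.
The complementation problem for B\"uchi automata with applications to temporal logic.
\emph{Theoretical Computer Science} 49 (1987), 217--237.

\bibitem{Stockmeyer}
L.~J.~Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science} 3 (1976), 1--22.

\bibitem{Tschantz}
S.~T.~Tschantz.
Languages under concatenation and shuffling.
\emph{Mathematical Structures in Computer Science} 4 (1994), 505--511.

\end{thebibliography}

\end{document}
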